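\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\SS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\oX}{\overline X}
\newcommand{\oXY}{\overline{X/Y}}
\newcommand{\bl}[1]{\{#1\}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\let\setminus\smallsetminus

\begin{document}

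\title[Graph blow-ups and $N$-body spaces]{A smoothness criterion for graph
blow-ups and a sharp comparison of the Georgescu and Vasy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammann, Mougel, and Nistor proved that the graph blow-up of a manifold with
corners along a clean semilattice is an iterated blow-up. They deduced that
Georgescu's and Vasy's compactifications for the $N$-body problem coincide. We
replace the semilattice hypothesis by a necessary and sufficient condition. The
graph blow-up along a finite clean family of p-submanifolds is a manifold with
corners if, and only if, each irreducible flat of its conormal arrangements is
rigid or simplicial. It is then an explicit iterated blow-up, cut along
hypersurfaces. For a finite family of subspaces containing $\{0\}$, Georgescu's
space is smooth exactly when it is a Vasy space, and this happens exactly when
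certain transversal planes do not exist. For every countable family, smooth or
not, we identify Georgescu's space with an explicit convex body.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
Let $X$ be a finite-dimensional real vector space and let $\cF$ be a set of
proper subspaces of $X$ with $\{0\}\in\cF$. Operators of $N$-body type have the
form
\[
  H=-\Delta+\sum_{Y\in\cF}v_Y,\qquad v_Y\in C(\oXY),
\]
where $\oXY$ is the radial compactification of $X/Y$. Two compactifications of
$X$ are used to study them at infinity.

\emph{Georgescu's space} is the spectrum of the $C^*$-algebra $\cE_\cF(X)$ of
functions on $X$ generated by the algebras $C(\oXY)$, $Y\in\cF$
\cite{GN,MNP,MP}. By the Stone--Weierstrass theorem, it is the closure
\begin{equation}\label{eq.XF}
  X_\cF:=\overline{\delta(X)}\subset\prod_{Y\in\cF}\oXY
\end{equation}
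of the diagonal image of $X$. \emph{Vasy's space} $[\oX:\SS_\cF]$ is defined
when $\cF$ is a finite \emph{semilattice}, that is, finite and stable under
intersection. It is obtained from $\oX$ by blowing up the spheres at infinity
$\SS_Y$, $Y\in\cF$, the smaller ones first \cite{Vasy,Kottke}.

Ammann, Mougel, and Nistor proved that the two spaces agree for every finite
semilattice \cite[Theorem 5.11]{AMN}. Their tool is the \emph{graph blow-up}
\begin{equation}\label{eq.graph}
  \bl{M:\cP}:=\overline{\delta\bigl(M\setminus\textstyle\bigcup\cP\bigr)}
  \subset M\times\prod_{P\in\cP}[M:P]
\end{equation}
of a manifold with corners $M$ along a finite family $\cP$ of closed
p-submanifolds. If $\cP$ is a clean semilattice, then $\bl{M:\cP}$ is a weak
submanifold of the product and is diffeomorphic to the iterated blow-up
\cite[Theorem 4.19]{AMN}.

The spaces \eqref{eq.XF} and \eqref{eq.graph} make sense without stability under
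intersection, and the collision planes of an actual Hamiltonian rarely have this
property. In this paper we determine exactly when the conclusions of these two
theorems remain true.

\subsection{Our setting and results}
We call a subset of a manifold with corners \emph{smooth} if it is a weak
submanifold. Let $\cP$ be any finite clean family. At $p\in M$, the conormal
spaces of the members of $\cP$ and of the boundary hyperfaces through $p$ form
the \emph{conormal arrangement} $\cA_p$. A sum of such spaces is a \emph{flat}.
Our main result, Theorem~\ref{thm.main}, is the following.
\begin{quote}
\emph{$\bl{M:\cP}$ is smooth if, and only if, every irreducible flat of every
$\cA_p$ is rigid or simplicial. In that case, it is an explicit iterated blow-up
of $M$, cut along the lifts of the hypersurfaces in $\cP$.}
\end{quote}
Here ``simplicial'' refers to a hyperplane arrangement with simplicial chambers.
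``Rigid'' means that the directions normal to the individual members determine
the direction normal to their intersection, also in the limit. At points of
boundary depth at most one, this says that no plane in the normal space of the
intersection meets all the tangent spaces of the members nontrivially. The
precise definitions are in Subsection~\ref{ssec.arr}. We make no assumption on
the codimensions or the corners, and $\cP$ need not be locally linearizable.

For the $N$-body problem, let $\cF$ be finite and let $\hF$ be the semilattice
that it generates. Theorem~\ref{thm.GV} shows that $X_\cF$ is smooth if, and only
if, it is a Vasy space, and that this is equivalent to the following condition.
\begin{itemize}
\item[(T)] For each $W\in\hF\setminus\cF$, no two-dimensional subspace of $X/W$
has nonzero intersection with all the spaces $Y/W$, $W\subset Y\in\cF$.
\end{itemize}
Theorem~\ref{thm.convex} describes $X_\cF$ also when (T) fails. For every
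countable $\cF$, it is homeomorphic to a Minkowski sum of balls in the spaces
$Y^\perp$, and hence to a closed ball.

Two hypotheses of \cite{AMN} remain. We do not treat families that are not
clean, and Theorem~\ref{thm.GV} assumes $\{0\}\in\cF$.

\subsection{Relation to earlier work}
The standard sufficient condition for the smoothness of a graph closure is the
\emph{building set} condition. It is due to De~Concini and Procesi \cite{DP} for
subspace arrangements, and it was extended by MacPherson and Procesi \cite{MacP}
and by Li \cite{Li}. Real versions were given by Gaiffi \cite{Gaiffi} and,
including weights, by Gootjes-Dreesbach \cite{GD}, who points out that the
condition is not necessary. In our language, it asks that every irreducible flat
be a member of the family, and such a flat is trivially rigid. For complex
blow-ups of monomial ideals, Faber and Westra \cite{FW} give a toric criterion
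that is necessary and sufficient. We are not aware of an earlier
characterization for general subspace arrangements or for clean families.

Rigidity is a real analogue of the ``super-triangulability'' of multiview
varieties, which, as Rydell shows \cite{Rydell}, identifies such a variety with
a blow-up. The same mechanism underlies Lemma~\ref{lem.step}. The dimension
formula in Lemma~\ref{lem.blocks} is a form of a theorem of Lov\'asz
\cite{Lovasz}; see also \cite{RW,Rydell}. The main new point is the necessity of
our criterion.

\subsection{Contents of the paper and applications}
Section~\ref{sec.clean} introduces conormal arrangements and compares a graph
blow-up with its linear model. Section~\ref{sec.nec} proves that the criterion is
necessary. Section~\ref{sec.suff} proves that it is sufficient and identifies the
graph blow-up. Section~\ref{sec.GV} treats the Georgescu and Vasy spaces.
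Section~\ref{sec.app} contains three applications.
\begin{enumerate}[(A)]
\item Intersections of \emph{pairs} of collision planes always suffice to
generate the algebra of the whole semilattice.
\item For the usual $N$-body problem there is a unique minimal family that
yields Vasy's space, and for $N\ge3$ the collision planes alone give a singular
space.
\item Smoothness is not determined by the intersection lattice and the
dimensions of its elements.
\end{enumerate}

\section{Clean families and their conormal arrangements}\label{sec.clean}

\subsection{Notation and conventions}
We keep the terminology of \cite{AMN}. Thus a \emph{p-submanifold} is locally
the common zero set of some of the coordinates of a corner chart. The
\emph{lift} of a closed set $Q$ to the blow-up $[M:P]$ is the closure of
$Q\setminus P$. A finite family $\cP$ of closed p-submanifolds is \emph{clean} if
every intersection of members is a p-submanifold whose tangent spaces are the
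intersections of those of the members. We assume that the members have positive
codimension everywhere, since a component of codimension zero merely deletes a
component of $M$.

A map between subsets of manifolds with corners is smooth if, in charts, it is
locally the restriction of a smooth map. This defines diffeomorphisms between
subsets. An immersion that is a homeomorphism onto its image is a diffeomorphism
onto a weak submanifold \cite[Proposition 2.13]{AMN}. Hence a subset is smooth
exactly when it is diffeomorphic to a manifold with corners. Smoothness is a
local property.

Vector spaces carry auxiliary Euclidean norms, and $\SS(V)$ is the unit sphere of
$V$. We shall often use the following consequence of Hadamard's lemma.
\begin{itemize}
\item[(H)] Suppose that $g_1,\dots,g_c$ vanish on a p-submanifold $S$ and that
their differentials form a basis of $N_p^*S$. Then, near $p$, we have
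$S=\{g=0\}$, and every smooth function vanishing on $S$ is a combination of the
$g_j$ with smooth coefficients.
\end{itemize}

\subsection{Arrangements}\label{ssec.arr}
We first describe the linear model of a clean family.

\begin{definition}
An \emph{arrangement} in an $n$-dimensional real vector space $V$ consists of
linearly independent covectors $x_1,\dots,x_k$, $k\ge0$, and a finite set $\cA$ of
nonzero subspaces of $V^*$ that spans $V^*$ and contains the lines $\RR x_j$. A
\emph{flat} is a sum of members of $\cA$. We require:
\begin{itemize}
\item[(P)] for each flat $G$, the space $G\cap\operatorname{span}(x_1,\dots,x_k)$
is spanned by those $x_j$ that lie in $G$.
\end{itemize}
\end{definition}

Let $K:=\{x_1\ge0,\dots,x_k\ge0\}\subset V$. For a flat $G$, let
$\pi_G:V\to G^*$ be the restriction map, with kernel $G^\perp$. The members
contained in $G$ form an arrangement $\cA_G$ in $G^*$, with cone $K_G=\pi_GK$.
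The \emph{flat of} $u\in K$ is the sum of the members that vanish on $u$. By (P),
the $x_j\notin G$ are independent on $G^\perp$. Thus $G^\perp\cap K$ has nonempty
interior in $G^\perp$, and every flat is the flat of some $u\in K$.

Let $V^\circ$ be the open set of those $v\in K$ for which all $\pi_Av$,
$A\in\cA$, are nonzero. Define
\[
  \nu:V^\circ\to\SS:=\prod_{A\in\cA}\SS(A^*),\qquad
  \nu_A(v):=\frac{\pi_Av}{|\pi_Av|}.
\]
Let $Z(\cA)\subset V\times\SS$ be the closure of the graph of $\nu$, and let
$\Theta(\cA)\subset\SS$ be the closure of its image. For $\theta\in\Theta(\cA)$,
set
\[
  L_\theta:=\{v\mid \pi_Av\in\RR\theta_A\ \text{for all }A\},\qquad
  C_\theta:=\{v\mid \pi_Av\in[0,\infty)\theta_A\ \text{for all }A\}\subset K.
\]
We write $\theta|_G:=(\theta_A)_{A\subset G}\in\Theta(\cA_G)$.

We say that $\cA$ is the \emph{direct sum} of complementary subsets $\cA_1,\cA_2$
if their spans intersect in zero. The objects $K$, $Z$, $\Theta$, $L_\theta$, and
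$C_\theta$ are then products. A nonempty arrangement without a nontrivial
decomposition of this kind is \emph{irreducible}. Each arrangement is the direct
sum of its irreducible summands, and an irreducible subset lies in one of them.

\begin{definition}\label{def.regular}
An arrangement $\cA$ is \emph{rigid} if $\dim L_\theta=1$ for all
$\theta\in\Theta(\cA)$. It is \emph{simplicial} if all its members are lines and
all its \emph{chambers}, the closures of the components of $V^\circ$, are
simplicial cones. A flat $G$ is called irreducible, rigid, or simplicial if
$\cA_G$ is. Finally, $\cA$ is \emph{regular} if each irreducible flat is rigid or
simplicial.
\end{definition}

A \emph{transversal} of $\cA$ is a two-dimensional subspace $L\subset V$ such that
$L\cap A^\perp\neq0$ for all $A\in\cA$.

\begin{lemma}\label{lem.basic}
Let $\cA$ be an arrangement in $V\ne0$.
\begin{enumerate}[\rm(i)]
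\item $Z(\cA)=\{(v,\theta)\mid\theta\in\Theta(\cA),\ v\in C_\theta\}$, and each
$C_\theta$ is nonzero.
\item Let $u\in K$ have flat $G$ and let $v$ be close to $u$. Then
$(v,\theta)\in Z(\cA)$ if, and only if, $(\pi_Gv,\theta|_G)\in Z(\cA_G)$ and
$\theta_A=\nu_A(v)$ for all $A\not\subset G$.
\item If $\cA$ has no transversal, then it is rigid. The converse holds if
$k\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusion ``$\subset$'' is clear. Let $\nu(v_l)\to\theta$ with $|v_l|=1$.
A limit point of $(v_l)$ is a nonzero element of $C_\theta$. If $v\in C_\theta$,
then $v+v_l/l\in V^\circ$ for large $l$, and $\nu(v+v_l/l)\to\theta$.

(ii) Near $u$, we have $v\in V^\circ$ exactly when $\pi_Gv\in(G^*)^\circ$. Now
take closures.

(iii) Every plane in $L_\theta$ is a transversal. Conversely, let $k\le1$ and let
$L$ be a transversal. Then $L\cap K$ has interior points in $L$. So we can choose
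$v\in L\cap K$ with $\pi_Av\ne0$ whenever $\pi_AL\ne0$. For $w\in V^\circ$, the
limit $\theta$ of $\nu(v+\epsilon w)$ as $\epsilon\searrow0$ satisfies
$L\subset L_\theta$.
\end{proof}

\subsection{The conormal arrangement and adapted charts}\label{ssec.charts}
Let $\cP$ be clean and let $p\in M$. Let $x_1,\dots,x_k$ be the boundary
coordinates of a chart centered at $p$. The \emph{local members} at $p$ are the
germs of the members of $\cP$ through $p$ and of the hyperfaces $\{x_j=0\}$. Let
$\cA_p$ be the set of their conormal spaces at $p$. Let $V$ be the quotient of
$T_pM$ by their common tangent space, so that $\cA_p$ spans $V^*$.

An intersection of local members is a p-submanifold, and its conormal space is
the corresponding flat $G$. In a suitable corner chart, $G$ is therefore a
coordinate subspace, so (P) holds for the covectors $dx_j$. Thus $\cA_p$ is an
arrangement in $V$, the \emph{conormal arrangement} at $p$. By (H), the
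intersection depends only on $G$. We denote it by $S_G$.

In what follows, $U$ is a small neighborhood of $p$. For $A\in\cA_p$, choose a
smooth map $f_A:U\to A^*$ that vanishes on $S_A$ and satisfies $df_A(p)=\pi_A$.
For the hyperfaces, we take the $x_j$. Let $U^\circ$ be the set where no $f_A$
vanishes, and define $\tilde\nu:=(f_A/|f_A|)_A:U^\circ\to\SS$.

Polar coordinates and (H) identify $[U:S_A]$ with the closure of the graph of
$f_A/|f_A|$. Indeed, the radial variable is recovered as the smooth function
$\langle f_A,\theta_A\rangle$. Hence the part of $\bl{M:\cP}$ over $U$ is
diffeomorphic to
\[
  Z_U:=\text{the closure of the graph of $\tilde\nu$ in }U\times\SS.
\]
Fix also functions $t=(t_1,\dots,t_d)$ that vanish at $p$ and whose differentials
span a complement of $V^*$ in $T_p^*M$.

\begin{lemma}\label{lem.chart}
Let $G_1\subset\dots\subset G_m$ be flats of $\cA_p$. There is a chart
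$(y,t):U\to K\times\RR^d$ centered at $p$ such that $dy(p)$ is the projection
$T_pM\to V$, the boundary coordinates are the $x_j$, and
$S_{G_i}=\{\pi_{G_i}y=0\}$ for all $i$. If $A\subset G_i$, then
$f_A=a\,\pi_{G_i}y$, where $a:U\to\operatorname{Hom}(G_i^*,A^*)$ is smooth and
$a(p)$ is the restriction map.
\end{lemma}

\begin{proof}
We may assume that $G_m=V^*$. We construct bases of the $G_i$ successively. To
the basis of $G_{i-1}$ we first add the $dx_j\in G_i\setminus G_{i-1}$, which are
independent modulo $G_{i-1}$ by (P). We then complete to a basis of $G_i$. Each
new basis vector is the differential of a function vanishing on $S_{G_i}$, which
we take to be $x_j$ for $dx_j$. These functions are the components of $y$. The
claims follow from the inverse function theorem and (H).
\end{proof}

For an ordering $A_1,\dots,A_m$ of $\cA_p$, we apply the lemma to
$G_i:=A_1+\dots+A_i$ and call the result the \emph{ordered chart}. We write
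$f_i:=f_{A_i}=a_i\pi_{G_i}y$. The map $G_i^*\to\bigoplus_{j\le i}A_j^*$ is
injective, so near $p$
\begin{equation}\label{eq.est}
  |\pi_{G_i}y|\le C\max_{j\le i}|f_j|\qquad\text{and}\qquad
  |\pi_{G_i}y|\le C\max_{j\le i}|\pi_{A_j}y|.
\end{equation}
There are only finitely many orderings, so all constants are uniform. We fix one
of these charts, denote it by $(v,t)$, and put $|q|:=|v(q)|+|t(q)|$.

\begin{lemma}\label{lem.compare}
For each $(q,\theta)\in Z_U$ with $q$ near $p$, there is $(w,\theta')\in Z(\cA_p)$
with
\[
  |w-v(q)|\le C|q|^2,\qquad|\theta'-\theta|\le C|q|.
\]
Conversely, for each $(w,\theta')\in Z(\cA_p)$ with $w$ small, there is
$(q,\theta)\in Z_U$ with $t(q)=0$ and $|q|\le C|w|$ that satisfies these
estimates. In particular, the fiber of $Z_U$ over $p$ is
$\{p\}\times\Theta(\cA_p)$.
\end{lemma}

\begin{proof}
By taking limits, it suffices to treat points of the two graphs. Given $q$, order
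$\cA_p$ so that $|f_i(q)|$ is nondecreasing, and let $w:=y(q)$ in the ordered
chart. Given $w$, order $\cA_p$ so that $|\pi_{A_i}w|$ is nondecreasing, and define
$q$ by $y(q)=w$, $t(q)=0$. In both cases,
\[
  f_i(q)-\pi_{A_i}w=\bigl(a_i(q)-a_i(p)\bigr)\pi_{G_i}w .
\]
By \eqref{eq.est}, this is $O(|q|\,|f_i(q)|)$ in the first case and
$O(|q|\,|\pi_{A_i}w|)$ in the second. So both vectors on the left are nonzero, and
their directions differ by $O(|q|)$. Finally, $y-v=O(|q|^2)$.
\end{proof}

\section{The structure of smooth graph blow-ups}\label{sec.nec}

We show in this section that smoothness forces regularity. We first pass from $M$
to the linear model, and then classify the linear models that can occur.

\subsection{Blocks and walls}
Let $\cA$ be an arrangement in $V$, $\dim V=n\geq1$. If $\pi_Av\neq0$ for all $A$,
let
\[
  L(v):=\{w\mid\pi_Aw\in\RR\pi_Av\text{ for all }A\}=\ker d\nu_v .
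\]
Define linear forms $\tau_A$ on $L(v)$ by $\pi_Aw=\tau_A(w)\pi_Av$. On a nonempty
Zariski open set, $\dim L(v)$ takes its minimal value $s=s(\cA)$ and the
equivalence relation $\tau_A=\tau_{A'}$ is independent of $v$. We call the points
of this set \emph{generic}.

The sum $F$ of the members of an equivalence class is a \emph{block}. The class is
then $\cA_F$, and we write $\tau_F$ for its common form. Since $\tau_F(v)=1$, the
forms of different blocks are not proportional. A block is \emph{large} if
$\dim F\ge2$. For generic $v\in V^\circ$, the cone $C_{\nu(v)}$ is given in $L(v)$
by the inequalities $\tau_F\ge0$, and $v$ lies in its relative interior. Each
facet lies in $\ker\tau_F$ for exactly one block $F$. These blocks are the
\emph{walls at $v$}.

If $G$ is a flat, $u\in G^\perp$, and $\pi_Au\ne0$ for all $A\not\subset G$, we
also set
\[
  L^G(u):=\{w\in G^\perp\mid\pi_Aw\in\RR\pi_Au\text{ for all }A\not\subset G\}.
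\]
Part (i) of the next lemma is essentially Lov\'asz's formula \cite{Lovasz}. We
include a short proof.

\begin{lemma}\label{lem.blocks}
\begin{enumerate}[\rm(i)]
\item $n-s=\sum_F(\dim F-1)$, where $F$ runs over the blocks.
\item For each flat $G$, every block of $\cA_G$ is contained in a block of $\cA$,
and every block of $\cA$ contained in $G$ is a block of $\cA_G$.
\item If $F$ is a block, then $\dim L^F(u)\le s-1$ for $u$ in a nonempty Zariski
open subset of $F^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a generic $v$, choose a smooth map $v'\mapsto w(v')\in L(v')$ such that the
numbers $c_F(v'):=\tau_F(w(v'))$ are pairwise distinct at $v'=v$. For $\xi\in F$,
we have $\xi(w(v'))=c_F(v')\xi(v')$. If $\xi(v)=0$, differentiation gives
$\xi\circ dw_v=c_F(v)\xi$. So the spaces $F\cap v^\perp$ lie in different
eigenspaces of the transpose of $dw_v$, and their sum is direct. Computing the
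annihilator of $L(v)$ in two ways, we obtain
\[
  \sum_{A\in\cA}(A\cap v^\perp)=\bigoplus_F\,(F\cap v^\perp).
\]
This proves (i). It also gives $\sum_{A\subset F}(A\cap v^\perp)=F\cap v^\perp$
for each block $F$.

For (ii), choose a generic $v$ such that $b:=\pi_Gv$ is generic for $\cA_G$. The
inclusion $\pi_GL(v)\subset L(b)$ respects the forms $\tau_A$, which gives the
first claim. If $F\subset G$ is a block of $\cA$, the last identity shows that
$\pi_FL(b)=\RR\pi_Fb$. So the forms $\tau_A$, $A\subset F$, agree on $L(b)$, which
gives the second claim.

For (iii), choose $u\in L(v)$ with $\tau_F(u)=0$ and $\tau_{F'}(u)\ne0$ for all
other blocks $F'$. Then $L^F(u)=\ker\tau_F$ has dimension $s-1$. The claim follows
by semicontinuity.
\end{proof}

\subsection{Passing to the linear model}

\begin{definition}
An arrangement is \emph{framed} if $\Theta(\cA)$ is smooth of dimension $n-s$ and,
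locally on $\Theta(\cA)$, there are smooth, pointwise linearly independent maps
$u_1,\dots,u_s$ to $V$ such that $C_\theta$ is the cone generated by the
$u_j(\theta)$.
\end{definition}

If $\cA$ is framed, then $Z(\cA)$ is smooth, with local coordinates
\begin{equation}\label{eq.frame}
  [0,\infty)^s\times\Theta(\cA)\ni(\rho,\theta)\longmapsto
  \Bigl(\sum_j\rho_ju_j(\theta),\,\theta\Bigr).
\end{equation}

\begin{proposition}\label{prop.lin}
If $\bl{M:\cP}$ is smooth, then every $\cA_p$ is framed.
\end{proposition}

\begin{proof}
We use the notation of Subsection~\ref{ssec.charts} and may assume $n\ge1$. The
set $Z_U$ is a manifold with corners of dimension $n+d$. Let $Z_p$ be its fiber
over $p$, which we identify with $\Theta(\cA_p)$, and fix $z=(p,\theta)\in Z_p$.

\smallskip\noindent\textbf{Step 1: a slice.}
Choose $q_l\in U^\circ$ with $(q_l,\tilde\nu(q_l))\to z$. Passing to a
subsequence, we may assume that $|f_i(q_l)|$ is nondecreasing in $i$ for one fixed
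ordering. By \eqref{eq.est}, we may also assume that
$\pi_{G_i}y(q_l)/|f_i(q_l)|\to\eta_i$ in the ordered chart. Then
$a_i(p)\eta_i=\theta_{A_i}$. For small $t\in\RR^d$, the points with coordinates
$(y(q_l),t)$ show that
\[
  \Bigl((0,t),\ \Bigl(\frac{a_i(0,t)\eta_i}{|a_i(0,t)\eta_i|}\Bigr)_i\Bigr)\in Z_U .
\]
This is a smooth section of $t:Z_U\to\RR^d$ through $z$. It is defined on a full
neighborhood of $0$, so it is tangent to the open face containing $z$. Hence $t$
is a submersion on that face. Therefore $Z':=Z_U\cap\{t=0\}$ is, near $z$, a
manifold with corners of dimension $n$.

\smallskip\noindent\textbf{Step 2: the map $v:Z'\to V$ has rank at least $s$ at $z$.}
Let $q\in U^\circ$ be close to $p$. For each block $F$ of $\cA_p$, take an ordered
chart $(y^F,t)$ that lists the members of $\cA_F$ first, with $|f_i(q)|$
nondecreasing among them. Let $E_q\subset T_qM$ consist of the vectors $w$ such
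that, for each $F$,
\[
  d(\pi_Fy^F)(w)=\lambda_F\,\pi_Fy^F(q)\quad\text{for some }\lambda_F\in\RR .
\]
By Lemma~\ref{lem.blocks}(i), $\dim E_q\ge s+d$. For $w\in E_q$ and
$A_i\subset F$, the estimate \eqref{eq.est} gives
\[
  df_i(w)=\lambda_Ff_i+da_i(w)\,\pi_{G_i}y^F=\lambda_Ff_i+O(|w|\,|f_i|).
\]
Hence $|d\tilde\nu(w)|\le C|w|$ on $E_q$, uniformly in $q$. Now let
$(q,\tilde\nu(q))\to z$. The tangent spaces of the graph converge to $T_zZ_U$. So
$T_zZ_U$ contains a subspace of dimension $s+d$ that projects injectively to
$T_pM$. Restricting to $\ker dt$ proves the claim.

\smallskip\noindent\textbf{Step 3: $Z_p$ is locally a face of $Z'$.}
The function $r:=\sum_A\langle f_A,\theta_A\rangle=\sum_A|f_A|$ is smooth on $Z'$.
It is comparable to $|q|$ and has zero set $Z_p$. By Lemma~\ref{lem.compare},
\begin{equation}\label{eq.loj}
  \dist(z',Z_p)\le C\,r(z')\qquad\text{for $z'\in Z'$ near $z$}.
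\end{equation}
Let $\rho_j$ be the boundary coordinates of a chart of $Z'$ centered at $z$. Since
$r\ge0$, we have $dr_z=\sum c_j\,d\rho_j$ with $c_j\ge0$. Put
$J:=\{j\mid c_j>0\}$ and $\Sigma:=\{\rho_j=0\text{ for }j\in J\}$. Near $z$, the
function $r$ is strictly increasing in each $\rho_j$, $j\in J$, so
$Z_p\subset\Sigma$.

Conversely, let $z'\in\Sigma$, and let $z''\in Z_p$ be a nearest point. The
differential of $r|_\Sigma$ vanishes at $z$. Hence $r(z')\le\epsilon|z'-z''|$,
where $\epsilon\to0$ as $z'\to z$. Together with \eqref{eq.loj}, this forces
$z'=z''$ for $z'$ near $z$. Thus $Z_p=\Sigma$ near $z$.

\smallskip\noindent\textbf{Step 4: the frame.}
By Hadamard's lemma, $v=\sum_{j\in J}\rho_ju_j$ on $Z'$, with smooth maps $u_j$.
The images of the generic points under $\nu$ are dense in $\Theta(\cA_p)$, and
$\nu$ has rank $n-s$ at these points. So $n-|J|=\dim Z_p\ge n-s$. By Step~2, it
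follows that $|J|=s$ and that the $u_j$ are linearly independent at $z$, hence
near $z$.

The set $Z(\cA_p)$ is closed and invariant under the dilations of $V$.
Lemma~\ref{lem.compare} therefore shows that $w\in C_\theta$ if, and only if,
there are points $z_\epsilon\to z$ in $Z'$ with $v(z_\epsilon)/\epsilon\to w$ as
$\epsilon\searrow0$. These limits form the cone generated by the $u_j(z)$. The same
argument applies at the nearby points of $Z_p$.
\end{proof}

\begin{corollary}\label{cor.local}
Let $\cA$ be framed. Then each $\cA_G$ is framed, and $L_\theta$ is spanned by
$C_\theta$ for every $\theta\in\Theta(\cA)$.
\end{corollary}

\begin{proof}
By (P), the sets $A^\perp\cap K$ form a clean family in $K$. Its graph blow-up is
$Z(\cA)$, which is smooth. Its conormal arrangement at a point with flat $G$ is
$\cA_G$. So the first claim follows from Proposition~\ref{prop.lin}.

We prove the second claim by induction on $n$. Choose $0\ne u\in C_\theta$, let
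$G\neq V^*$ be its flat, and let $w\in L_\theta$. By induction, $w=w_1-w_2$ with
$\pi_Gw_i\in C_{\theta|_G}$. By Lemma~\ref{lem.basic}(ii), the curves
\[
  \epsilon\longmapsto\bigl(u+\epsilon w_i,\ \theta|_G,\
  (\nu_A(u+\epsilon w_i))_{A\not\subset G}\bigr),\qquad\epsilon\ge0,
\]
lie in $Z(\cA)$ for small $\epsilon$. The difference of their initial velocities
is $(w,0)$. By \eqref{eq.frame}, a tangent vector of this form has $w$ in the span
of the $u_j(\theta)$.
\end{proof}

\subsection{The wall counting lemma}
The next lemma compares the boundary hyperfaces of $Z(\cA)$ in two systems of
coordinates. It is the key to the classification.

\begin{lemma}\label{lem.walls}
Let $\cA$ be framed, let $u\in K$ have flat $G\ne0$, and let $b\in(G^*)^\circ$ be
generic for $\cA_G$. Then at most $s-\dim L^G(u)$ of the walls of $\cA_G$ at $b$
are blocks of $\cA$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.basic}, there is a point $z=(u,\theta)\in Z(\cA)$ with
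$\theta|_G=\nu(b)$. In the coordinates \eqref{eq.frame}, a local hyperface through
$z$ is either \emph{horizontal}, of the form $\{\rho_j=0\}$, or \emph{vertical},
the preimage of a hyperface of $\Theta(\cA)$. The cone $C_\theta$ contains a
neighborhood of $u$ in $L^G(u)$. Hence at most $s-\dim L^G(u)$ horizontal
hyperfaces pass through $z$. It suffices to assign distinct horizontal hyperfaces
to the walls in question.

The arrangement $\cA_G$ is framed, say by the maps $e_a$. The rank of $\nu$ at $b$
equals $\dim\Theta(\cA_G)$. So $\nu(b)$ is an interior point of $\Theta(\cA_G)$,
and all nearby points have the form $\nu(b')$ with $b'$ generic and close to $b$.
By Lemma~\ref{lem.basic}(ii), $Z(\cA)$ is diffeomorphic near $z$ to an open subset
of $Z(\cA_G)\times G^\perp$. Writing $\pi_Gv=\sum\rho'_ae_a$, we see that the
hyperfaces through $z$ are the sets $H_a:=\{\rho'_a=0\}$.

Let $F_a$ be the wall at $b$ that cuts out the facet $\rho_a'=0$. The forms of the
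other blocks of $\cA_G$ are positive in the relative interior of this facet. By
continuity, the same holds at all $b'$ near $b$, so $F_a$ cuts out the
corresponding facet there too. Thus, near $z$, the set $H_a$ consists exactly of
the points $(v,\vartheta)$ with $v\in F_a^\perp$. If the other $\rho'_{a'}$ are
positive at such a point, then the flat of $v$ is $F_a$. By
Lemma~\ref{lem.basic}(ii), we can then move $v$ freely in $F_a^\perp$ while staying
in $H_a$.

Assume now that $F_a$ is a block of $\cA$. By the above and by
Lemma~\ref{lem.blocks}(iii), there is $(v,\vartheta)\in H_a$ near $z$ such that $v$
has flat $F_a$ and $\dim L^{F_a}(v)\le s-1$. If $H_a$ were vertical, it would
contain $(v',\vartheta)$ for all $v'\in C_\vartheta$ near $v$. This would give
$C_\vartheta\subset F_a^\perp$, and hence $C_\vartheta\subset L^{F_a}(v)$. That is
impossible, because $\dim C_\vartheta=s$. So $H_a$ is horizontal.
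\end{proof}

We also need a fact about hyperplanes.

\begin{lemma}\label{lem.coloop}
Let $\cA$ be simplicial and let $\RR\ell\in\cA$. If $\ker\ell$ contains a facet of
every chamber, then $\{\RR\ell\}$ is a direct summand of $\cA$.
\end{lemma}

\begin{proof}
The chambers and their faces form a fan with support $K$. Each chamber has exactly
one ray outside $\ker\ell$. So, for $v\in K$ with $\ell(v)>0$, the smallest cone of
the fan containing $v$ has exactly one such ray. This ray depends on $v$ in a
locally constant way, and $K\cap\{\ell>0\}$ is convex. Hence the fan has at most
one ray on which $\ell>0$. Likewise, it has at most one on which $\ell<0$.

If $\ell\in\operatorname{span}(x_j)$, then (P) shows that $\ell$ is a multiple of
some $x_j$, so only one sign occurs. Otherwise, $\ell$ is nonzero on the subspace
$\{x_1=\dots=x_k=0\}$. The fan is symmetric on this subspace, so the two rays are
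opposite. In either case, the rays outside $\ker\ell$ span a single line $\RR e$.
Every other hyperplane $A^\perp$ is spanned by the rays that it contains, and it
differs from $\ker\ell$. So it contains $e$. Thus all other members vanish on $e$,
whereas $\ell(e)\ne0$.
\end{proof}

\subsection{Classification of framed arrangements}

\begin{theorem}\label{thm.class}
Every framed arrangement is regular.
\end{theorem}

\begin{proof}
We use induction on $n$. By Corollary~\ref{cor.local}, $\cA_G$ is regular for each
flat $G\ne V^*$. It remains to show that $\cA$ is rigid or simplicial if it is
irreducible. If all members are lines, then the cones $C_\theta$ are the chambers,
so $\cA$ is simplicial. Otherwise, there is a large block $F$. We shall prove that
$\cA_F$ is a direct summand. Irreducibility then gives $F=V^*$, so $s=1$ by
Lemma~\ref{lem.blocks}(i), and $\cA$ is rigid by Corollary~\ref{cor.local}.

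\smallskip\noindent\textbf{Step 1: the sum of the large blocks is direct.}
Choose a generic $v\in V^\circ$ whose projections are generic for all $\cA_G$. The
cone $C_{\nu(v)}$ is simplicial, so there are $s$ walls $F_1,\dots,F_s$ at $v$, and
the forms $\tau_{F_j}$ are a basis of $L(v)^*$. Let $G:=\sum F_j$ and $b:=\pi_Gv$.
The $F_j$ are blocks of $\cA_G$ and span $G$, so the map $(\tau_{F_j})_j$ is
injective on $L(b)$. Hence $\pi_G:L(v)\to L(b)$ is an isomorphism that maps
$C_{\nu(v)}$ onto $C_{\nu(b)}$. Therefore all $F_j$ are walls of $\cA_G$ at $b$.

If $G\neq V^*$, there is a nonzero $u\in K$ with flat $G$. Since $u\in L^G(u)$,
this contradicts Lemma~\ref{lem.walls}. So $G=V^*$, and Lemma~\ref{lem.blocks}(i)
gives
\[
  n\le\sum_{j}\dim F_j=s+\sum_j(\dim F_j-1)\le n .
\]
Thus $V^*=\bigoplus F_j$, and every large block is one of the $F_j$.

\smallskip\noindent\textbf{Step 2: $\cA_F$ is a direct summand.}
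Suppose that it is not. Start from the sum of the large blocks other than $F$,
which meets $F$ trivially by Step~1. The remaining blocks different from $F$ are
lines. Add them one at a time until the resulting flat $G$ first meets $F$
nontrivially. Then $G\cap F=\RR\ell$ is a line, so $G\ne V^*$. Moreover, $G$ is
spanned by members outside $\cA_F$.

Let $e:=\sum(\dim F'-1)$, summed over the large blocks $F'\neq F$. Then
$s=n-e-\dim F+1$. Every member of $\cA_G$ outside these blocks is a line, so
$s(\cA_G)\ge\dim G-e$.

Let $u\in K$ have flat $G$. Each member not contained in $G$ is a line or lies in
$F$. Hence $L^G(u)$ contains all $w\in G^\perp$ with $\pi_Fw\in\RR\pi_Fu$. Since
$\dim\pi_F(G^\perp)=\dim F-1$, we get $\dim L^G(u)\ge n-\dim G-\dim F+2$.
Therefore
\[
  s-\dim L^G(u)\le\dim G-e-1<s(\cA_G).
\]
By Lemma~\ref{lem.walls}, at every generic $b\in(G^*)^\circ$ one of the
$s(\cA_G)$ walls of $\cA_G$ is not a block of $\cA$. By
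Lemma~\ref{lem.blocks}(ii) and the construction of $G$, this wall is contained in
$F$. So it equals $\RR\ell$.

Thus $\RR\ell$ is a member of $\cA_F$, a block of $\cA_G$, and a wall of $\cA_G$ at
every generic point. Consider the irreducible summand of $\cA_G$ that contains it.
If this summand is rigid, then it has only one block, so it equals $\{\RR\ell\}$.
If it is simplicial, then it equals $\{\RR\ell\}$ by Lemma~\ref{lem.coloop}. Hence
the other members of $\cA_G$ do not span $G$. This contradicts the construction of
$G$.
\end{proof}

\section{The iterated and the graph blow-ups}\label{sec.suff}

\subsection{The centers of a clean family}
Let $\cP$ be clean. Consider an irreducible flat $G$ of $\cA_p$ that contains a
member of dimension at least two. Its \emph{index set} is
\[
  I:=\{P\in\cP\mid p\in P,\ N_p^*P\subset G\}.
\]
Put $G_0:=\sum_{P\in I}N_p^*P\neq0$. By (P), $G$ is the direct sum of $G_0$ and of
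the lines $\RR\,dx_j$ with $dx_j\in G\setminus G_0$. Irreducibility gives $G=G_0$.

\begin{definition}
For $I\subset\cP$, the \emph{center} $Q_I$ is the set of points $p$ at which
$\cA_p$ has such a flat with index set $I$.
\end{definition}

By cleanness, the set of local members that contain $\bigcap I$ is locally
constant along $\bigcap I$. So are the dimensions of all sums of their conormal
spaces. Hence $Q_I$ is a union of connected components of $\bigcap I$. In
particular, it is a closed p-submanifold.

\begin{lemma}\label{lem.step}
Assume that all $\cA_p$ are regular, and let $I$ be maximal such that
$Q_I\ne\emptyset$. Let $M':=[M:Q_I]$, and let $\cP'$ be the family of the lifts of
the members of $\cP$, indexed by $\cP$.
\begin{enumerate}[\rm(i)]
\item $\cP'$ is clean and its conormal arrangements are regular. Its center $Q'_I$
is empty, and $Q'_J$ is the lift of $Q_J$ for $J\ne I$.
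\item The blow-down map induces a diffeomorphism $\bl{M':\cP'}\to\bl{M:\cP}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Nothing changes away from $Q_I$. Let $p\in Q_I$, and let $F$ be the flat with index
set $I$. By maximality, $\cA_F$ is an irreducible summand of $\cA_p$. It is not
simplicial, so it is rigid. Let $F'$ be the span of the other summands.

(i) A point $p'\in M'$ over $p$ is given by a unit vector $u\in K_F$. Let
$G\subsetneq F$ be the flat of $u$ in $\cA_F$, and let $G_1\subset G$ and
$G_2\subset F'$ be flats. Apply Lemma~\ref{lem.chart} to the chains
$G_1\subset G\subset F$ and $G_2\subset F'$. Take $y_F:=\pi_Fy$ from the first
chart and $y_{F'}:=\pi_{F'}y$ from the second. Then $(y_F,y_{F'},t)$ is again a
chart. With $y_F=\rho\omega$ and $|\omega|=1$, we obtain coordinates
$(\rho,\omega,y_{F'},t)$ on $M'$.

Let $f'_A:=f_A/\rho$ for $A\subset F$, and $f_A':=f_A$ for $A\subset F'$. These
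maps are smooth on $M'$. If $A\subset F$ and $A\not\subset G$, then
$f'_A(p')=\pi_Au\ne0$, so the lift of $S_A$ misses $p'$. For $A\subset G_1$ we have
$f_A'=a\,\pi_{G_1}\omega$, and for $A\subset G_2$ we have
$f_A'=a\,\pi_{G_2}y_{F'}$, with $a$ as in Lemma~\ref{lem.chart}. So, for any set of
members spanning $G_1\oplus G_2$, the common zero set of the $f'_A$ near $p'$ is
\[
  \{\pi_{G_1}\omega=0,\ \pi_{G_2}y_{F'}=0\}.
\]
By (P), this is a p-submanifold. It is the lift of $S_{G_1\oplus G_2}$, and its
conormal space is spanned by the components of the $df'_A$. Hence $\cP'$ is clean.

Taking $G_1=G$ and $G_2=F'$, we see that $\cA_{p'}$ is isomorphic to the direct sum
of $\cA_G$, $\{\RR\,d\rho\}$, and $\cA_{F'}$. So it is regular. Apart from
$\RR\,d\rho$, its irreducible flats are those irreducible flats of $\cA_p$ that lie
in $G$ or in $F'$, with the same index sets. This gives the description of the
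centers.

(ii) Since $f'_A/|f'_A|=f_A/|f_A|$, the part of $\bl{M':\cP'}$ over $U$ is
diffeomorphic to the closure of the graph of $\tilde\nu$ in
$[U:Q_I\cap U]\times\SS$. This closure maps smoothly to $Z_U$. To construct a smooth
inverse, we show that $\omega$ extends smoothly from the graph to $Z_U$. This is
enough, because $\rho=\langle y_F,\omega\rangle$.

Write $f_A=a_Ay_F$ for $A\subset F$. For $(q,\theta)\in U\times\SS$, define a linear
map on $F^*$ by
\[
  D(q,\theta)w:=\bigl(a_A(q)w-\langle a_A(q)w,\theta_A\rangle\theta_A\bigr)_{A\subset F}.
\]
Let $(p,\theta)\in Z_U$. Then $\theta|_F\in\Theta(\cA_F)$ by
Lemma~\ref{lem.compare}, and $\ker D(p,\theta)=L_{\theta|_F}$ is a line by
rigidity. So the lowest eigenvalue of $D^*D$ is simple near $(p,\theta)$, and it
has a smooth unit eigenvector $e$.

On the graph we have $D\omega=0$, so $e=\pm\omega$ there. With the same sign, the
function $\sum_{A\subset F}\langle a_Ae,\theta_A\rangle$ equals
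$\pm\sum_{A\subset F}|a_A\omega|$ on the graph, and this sum is bounded away from
zero. Hence the function is nonzero at $(p,\theta)$, and we choose $e$ so that it
is positive there. Then $e=\omega$ on the graph near $(p,\theta)$, so $e$ is the
required extension.
\end{proof}

\subsection{Families of hypersurfaces}
If all members of $\cP$ are hypersurfaces, then $\SS$ is a finite set of sign
vectors. We then say that $\bl{M:\cP}$ is $M$ \emph{cut along} $\cP$. Hypersurfaces
contained in $\partial M$ have no effect.

\begin{lemma}\label{lem.cut}
If all members of $\cP$ are hypersurfaces and all $\cA_p$ are regular, then
$\bl{M:\cP}$ is smooth.
\end{lemma}

\begin{proof}
A rigid arrangement of lines is one-dimensional, so each $\cA_p$ is simplicial. By
Lemma~\ref{lem.compare}, the sign vectors that occur near $p$ are those of the
chambers of $\cA_p$. Fix a chamber, and change signs so that all $df_A(p)$ are
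positive in its interior. Let $g_1,\dots,g_n$ be the functions $f_A$ that correspond
to its facets.

For any $A$, we have $df_A=\sum_{j\in J}c_j\,dg_j$ at $p$, with $J\neq\emptyset$ and
$c_j>0$. So $f_A$ vanishes on the intersection of the local members $\{g_j=0\}$,
$j\in J$. By (H), $f_A=\sum_{j\in J}h_jg_j$ with $h_j>0$ near $p$. Hence the points
of $U$ with the given sign vector are those where all $g_j>0$.

Extend $(g,t)$ to a chart of $\RR^{n+d}\supset U$ whose image is a small cube. Let
$R$ be the connected set where all $g_j>0$. Then $R\cap M$ is nonempty and closed in
$R$. It is also open, because all $x_j$ are positive on it. So $R\subset M$, and the
corresponding part of $Z_U$ is the corner $\{g_1\ge0,\dots,g_n\ge0\}$.
\end{proof}

\subsection{The smoothness criterion}
We can now prove our main result.

\begin{theorem}\label{thm.main}
Let $\cP$ be a finite clean family of closed p-submanifolds of positive codimension
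in a manifold with corners $M$.
\begin{enumerate}[\rm(i)]
\item The graph blow-up $\bl{M:\cP}$ is a weak submanifold of
$M\times\prod_P[M:P]$ if, and only if, $\cA_p$ is regular for every $p\in M$.
\item Assume that this is the case. Order the nonempty centers so that $Q_I$
precedes $Q_J$ whenever $I\supsetneq J$. Then the iterated blow-up $[M:(Q_I)]$ is
defined, and the lifts of the members of $\cP$ to it are hypersurfaces or empty. The
identity of $M\setminus\bigcup\cP$ extends to a diffeomorphism from $\bl{M:\cP}$ to
$[M:(Q_I)]$ cut along these lifts.
\end{enumerate}
In {\rm(ii)}, if all components of codimension one of the members lie in
$\partial M$, then $\bl{M:\cP}\simeq[M:(Q_I)]$.
\end{theorem}

\begin{proof}
The necessity in (i) follows from Proposition~\ref{prop.lin} and
Theorem~\ref{thm.class}. Conversely, assume that all $\cA_p$ are regular. Apply
Lemma~\ref{lem.step} to the centers in the given order. The graph blow-up is
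unchanged, and we arrive at a clean family in $[M:(Q_I)]$ with regular conormal
arrangements and no centers.

Every member of a conormal arrangement is an irreducible flat. So the absence of
centers means that all remaining members are hypersurfaces, and
Lemma~\ref{lem.cut} applies. Lifting preserves the codimension wherever the lift is
nonempty, and it takes boundary hypersurfaces to boundary hypersurfaces. This gives
the last assertion.
\end{proof}

\begin{remark}
If a flat $G$ is itself a member of $\cA$, then it is rigid. So the criterion holds
whenever each irreducible flat is a member. This covers building sets, and it covers
the clean semilattices of \cite[Theorem 4.19]{AMN}.
\end{remark}

\begin{example}
(a) Two coordinate axes in $\RR^3$ lie in a plane, which is a transversal, so their
graph blow-up is singular. The three coordinate axes have no transversal. They do
not form a building set, but their graph blow-up is smooth. It is the blow-up of the
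origin followed by that of the axes.

(b) In $[0,\infty)_x\times\RR^3_y$, the p-submanifolds $\{y_1=y_2=0\}$ and
$\{y_1=x,\ y_3=0\}$ have independent conormal spaces at the origin. Together with
$\RR\,dx$, however, these form an irreducible arrangement with the transversal
$\{y_2=y_3=0\}$. So the graph blow-up is singular, and the boundary hyperfaces
cannot be omitted from $\cA_p$.
\end{example}

\section{Comparison of the Georgescu and Vasy spaces}\label{sec.GV}

\subsection{When the two spaces coincide}
Recall that $\hF$ is the set of all intersections of elements of $\cF$, and that
$X_\cF=\Spec\cE_\cF(X)$.

\begin{theorem}\label{thm.GV}
Let $\cF$ be a finite set of proper subspaces of $X$ with $\{0\}\in\cF$. The
following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X_\cF$ is a weak submanifold of $\prod_{Y\in\cF}\oXY$.
\item The identity of $X$ extends to a diffeomorphism $[\oX:\SS_{\hF}]\to X_\cF$.
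\item The identity of $X$ extends to a homeomorphism $[\oX:\SS_\cG]\to X_\cF$ for
some finite semilattice $\cG\ni\{0\}$ of proper subspaces.
\item $\cE_\cF(X)=\cE_{\hF}(X)$.
\item Condition {\rm(T)} of the Introduction holds.
\end{enumerate}
In {\rm(iii)}, one necessarily has $\cG=\hF$.
\end{theorem}

\begin{proof}
We regard $\oX$ as the set of rays in $[0,\infty)_{x_0}\times X$, and similarly for
$\oXY$. The spheres $\SS_Y$ form a clean family $\SS_\cF$ with members of
codimension at least two. On a local slice, $\SS_Y$ is defined by
$f_Y:=(x_0,x+Y)\in\RR\oplus X/Y$. The direction of $f_Y$ is the image of the point
in $\oXY$. Since $\{0\}\in\cF$, this identifies $X_\cF$ with $\bl{\oX:\SS_\cF}$, as
in \cite[Proposition 5.9]{AMN}.

At a boundary point $\RR_+u$, the conormal arrangement consists of $\RR x_0$ and the
spaces $(\RR\oplus X/Y)^*$ with $u\in Y\in\cF$. All members contain $x_0$, so all
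nonzero flats are irreducible. Apart from $\RR x_0$, they are the spaces
$(\RR\oplus X/W)^*$ with $u\in W\in\hF$. None of these is simplicial, and the
centers are the spheres $\SS_W$.

By Lemma~\ref{lem.basic}(iii), the flat of $W$ is rigid exactly when no plane
$L\subset\RR\oplus X/W$ meets all the spaces $0\oplus Y/W$, $W\subset Y\in\cF$,
nontrivially. Such a plane must lie in $X/W$. Otherwise the line $L\cap(X/W)$ would
lie in all the $Y/W$, whose intersection is zero. No such plane exists if
$W\in\cF$. Theorem~\ref{thm.main} now shows that (i), (ii), and (v) are equivalent.
Clearly, (ii) implies (iii).

Assume (iii). A semilattice satisfies (T) trivially, so $[\oX:\SS_\cG]=X_\cG$, and
hence $\cE_\cF(X)=\cE_\cG(X)$. Translations act on $X_\cF$, and the isotropy group of
a point $z$ is the intersection of those $Y$ with $z_Y\in X/Y$. Each $W\in\hF$
occurs in this way: take $z=\lim_{l\to\infty}\delta(lu)$, where $u\in W$ lies in no
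$Y\in\cF$ with $Y\not\supset W$. So the isotropy groups different from $X$ are
exactly the elements of $\hF$. The homeomorphism $X_\cF\simeq X_\cG$ is equivariant.
Hence $\cG=\hF$, and (iv) follows.

Finally, suppose that (T) fails for $W$ and a plane $L\subset X/W$. For
$W\subset Y\in\cF$, the projection $L\to X/Y$ has rank at most one. So $L$ contains
an open sector on which each of these projections vanishes or has constant
direction. Choose $a,b\in X$ that represent linearly independent vectors of this
sector, and choose $u\in W$ as above. The sequences $l^2u+la$ and $l^2u+lb$ have the
same limit in each $\oXY$, $Y\in\cF$. They have different limits in
$\overline{X/W}$. Thus $C(\overline{X/W})\not\subset\cE_\cF(X)$, and (iv) fails.
\end{proof}

\subsection{A convex model for Georgescu's space}
Fix a Euclidean structure on $X$. Let $p_Y$ be the orthogonal projection onto
$Y^\perp$, and let $B_Y$ be the closed unit ball of $Y^\perp$. The map
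$x\mapsto p_Yx/\sqrt{1+|p_Yx|^2}$ identifies $\oXY$ with $B_Y$ as a topological
space, so $X_\cF\subset\prod_YB_Y$.

The use of a gradient map below is modeled on the moment maps of toric geometry and
on the treatment of polyhedral horofunction compactifications by Ji and Schilling
\cite{JS}. Finite Minkowski sums of balls and their faces were studied, under the
name of discotopes, by Gesmundo and Meroni \cite{GM}.

\begin{theorem}\label{thm.convex}
Let $\cF$ be a finite or countable set of subspaces of $X$ with
$\bigcap\cF=\{0\}$. Let $c_Y>0$ be summable weights. Then
\[
  \mu:X_\cF\to D:=\sum_{Y\in\cF}c_YB_Y,\qquad\mu(z):=\sum_{Y\in\cF}c_Yz_Y,
\]
is a homeomorphism that maps $X$ onto the interior of $D$. In particular,
Georgescu's space is homeomorphic to a closed ball.
\end{theorem}

\begin{proof}
The map $\mu$ is continuous, and $D$ is compact and convex. On $X$, the map $\mu$ is
the gradient of $\sum c_Y\sqrt{1+|p_Yx|^2}$, whose Hessian is positive definite. So
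$\mu|_X$ is injective and open, and it takes values in the interior of $D$.

Let $z\in X_\cF\setminus\delta(X)$. Then $z=\lim\delta(x_l)$ for a sequence with
$|x_l|\to\infty$ and $x_l/|x_l|\to u$. For $Y\not\ni u$, we have $z_Y=p_Yu/|p_Yu|$.
Hence
\[
  \langle\mu(z),u\rangle=\sum_Yc_Y|p_Yu|=\max_{\xi\in D}\langle\xi,u\rangle,
\]
so $\mu(z)\in\partial D$.

If $\mu(z')=\mu(z)$, then $\mu(z')$ attains the same maximum. This forces $z'_Y=z_Y$
for $Y\not\ni u$. The remaining components of $z$ and $z'$, if there are any, have
the same weighted sum. They define points of the Georgescu space of the family
$\{Y/W\mid u\in Y\in\cF\}$ in $X/W$, where $W\ne0$ is the intersection of these $Y$.
By induction on $\dim X$, they agree. Thus $\mu$ is injective.

Finally, $\mu(X)=\mu(X_\cF)\cap\operatorname{int}D$ is open and closed in
$\operatorname{int}D$, so it equals $\operatorname{int}D$. By compactness, $\mu$ is
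a homeomorphism onto $D$.
\end{proof}

\begin{remark}
Countability cannot be dropped. The functions $\exp(-|p_Yx|^2)$ have mutual distance
one in the supremum norm. So, for uncountable $\cF$, the algebra $\cE_\cF(X)$ is not
separable and its spectrum is not metrizable.
\end{remark}

\section{Applications to the $N$-body problem}\label{sec.app}

\subsection{Pairwise intersections suffice}
The following result is analogous to Sinha's description of the Fulton--MacPherson
space by means of pairs and triples of points \cite{Sinha}.

\begin{corollary}\label{cor.pairs}
Let $\cF_0\ni\{0\}$ be a finite set of proper subspaces of $X$, and let
$\cF:=\{Y\cap Y'\mid Y,Y'\in\cF_0\}$. Then $\cE_\cF(X)=\cE_{\hF}(X)$, and $X_\cF$ is
diffeomorphic to the Vasy space of the semilattice generated by $\cF_0$.
\end{corollary}

\begin{proof}
Suppose that a plane $L\subset X/W$ violates (T). The spaces $L\cap(Y/W)$,
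$W\subset Y\in\cF_0$, are lines or equal to $L$, and any two of them intersect
nontrivially. So they contain a common line. This is impossible, because the
intersection of these $Y$ is $W$.
\end{proof}

\subsection{The $N$-body semilattice}
Let $X=(\RR^3)^N$. As in \cite{AMN}, let $\cF_N$ be the semilattice generated by the
collision planes $\{x_i=0\}$ and $\{x_i=x_j\}$.

\begin{corollary}
Let $\{0\}\in\cF\subset\cF_N$. The identity of $X$ extends to a homeomorphism
$X_\cF\simeq[\oX:\SS_{\cF_N}]$ if, and only if, $\cF$ contains all elements of
$\cF_N$ of codimension $3$ or $6$. If $N\ge3$ and $\cF$ consists only of $\{0\}$ and
the collision planes, then $X_\cF$ is not smooth.
\end{corollary}

\begin{proof}
The condition is sufficient by Corollary~\ref{cor.pairs}. Conversely, if the two
spaces agree, then $\hF=\cF_N$ and (T) holds, by Theorem~\ref{thm.GV}. The collision
planes are maximal in $\cF_N$, so they belong to $\cF$.

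Suppose that $W\in\cF_N\setminus\cF$ has codimension $6$. Then
$X/W\simeq\RR^2\otimes\RR^3$, and each $Y/W$ with $W\subset Y\in\cF$ has the form
$\lambda\otimes\RR^3$ for a line $\lambda\subset\RR^2$. For $0\neq e\in\RR^3$, the
plane $\RR^2\otimes e$ of collinear configurations meets all of them, so (T) fails.
This proves the necessity. It also proves the last claim, since $\cF_N$ has nonzero
elements of codimension $6$ when $N\ge3$.
\end{proof}

Vasy's space thus embeds in a product of $O(N^4)$ balls, whereas the embedding of
\cite{AMN} uses one ball for each nontrivial partition of $N+1$ particles.

\subsection{Smoothness is not a combinatorial property}
Let $X:=\RR\oplus\CC^2$ and $\lambda\in\CC\setminus\{0,1\}$. Let $\cF$ consist of
$\{0\}$ and the four spaces $\RR\oplus\ell$, where $\ell$ is one of the complex lines
\[
  \{z_1=0\},\qquad\{z_2=0\},\qquad\{z_2=z_1\},\qquad\{z_2=\lambda z_1\}.
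\]
The only element of $\hF\setminus\cF$ is $\RR\oplus0$. A real plane in $\CC^2$ that
meets the first three lines nontrivially has the form $c\,\RR^2$ with
$c\in\CC\setminus\{0\}$. It meets the fourth one exactly when $\lambda\in\RR$. By
Theorem~\ref{thm.GV}, Georgescu's space is therefore smooth, and equal to Vasy's, if,
and only if, $\lambda\notin\RR$. The lattice $\hF$ and the dimensions of its elements
do not depend on $\lambda$, so no criterion in terms of these data alone can be both
necessary and sufficient.

\end{document}
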